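# Initial state dependence in locally de Sitter spacetime beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer in an inflating patch cannot determine the initial quantum state, so every prediction carries an uncertainty. We bound this uncertainty nonperturbatively, in any local field theory in four or fewer dimensions that has a Hartle-Hawking vacuum. If the patch starts out larger than the horizon, by any margin, the worst-case error in a local observable is controlled by the vacuum fluctuations that a comoving infrared cutoff would remove. The error always tends to zero, and for light fields with discrete infrared exponents we find its exact rate of decay. For $\phi^4$ theory in two dimensions we prove that the representation of the de Sitter group has a spectral gap. The error then falls exponentially with the number of e-folds, at every coupling and for every mass term, including the massless case.

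## I. INTRODUCTION

Accelerated expansion makes classical fields forget how they started, as the cosmic no-hair theorems show [1]. For quantum fields the question is harder, because fluctuations accumulate outside the horizon and correlate an observer with regions that can never be examined.

Larjo and Lowe [2] proposed to treat this ignorance as a theoretical uncertainty. They estimated it by comparing Hartle-Hawking correlators with those computed using a comoving infrared cutoff just outside the initial horizon. For the one-loop two-point function of $\phi^4$ theory, at separations within a horizon, the difference decays as a power of the scale factor if the field is massive. If the field is massless it grows logarithmically, and they concluded that the uncertainty eventually becomes large.

The strongest related results come from three directions. For massive scalars, Hollands [3] and Marolf and Morrison [4] showed to all orders of perturbation theory that a dense set of states approaches the Hartle-Hawking state exponentially. The constants depend on the state. Hollands left open both the massless case and the extension to the nonperturbative two-dimensional models.

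For massless scalars, the stochastic method of Starobinsky and Yokoyama [5] predicts relaxation after of order $\lambda^{-1/2}$ e-folds. Gorbenko and Senatore [6] developed it into a systematic expansion in which the equilibrium state is an attractor. Effective theories and continuation from the sphere give other approaches [7]. All of these are expansions at weak coupling.

Finally, there are results based on the thermal (KMS) property of the vacuum [8,9]. Borchers and Buchholz showed that a pure vacuum is weakly mixing, which gives no rate. The interacting two-dimensional models have been constructed and shown to fit this framework [10,11], but to our knowledge no decay rate has been proved for them.

In this paper we define the uncertainty as the worst case over all initial states within a given distance of the vacuum, and obtain three results.

First, we prove an explicit bound, Eq. (11), that involves only the vacuum power spectrum of the observable. It holds at any coupling and shows that the uncertainty tends to zero whether or not the field has a mass. A weaker uniform bound, Eq. (17), covers all states of finite relative entropy.

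Second, for light fields with discrete infrared exponents we find matching upper and lower bounds, Eq. (15). The uncertainty is then comparable to the fluctuation removed by a fixed comoving cutoff, which makes the proposal of [2] precise.

Third, we prove exponential decay in two-dimensional $\phi^4$ theory for all values of the parameters, Eq. (32). For this model that settles both of the questions from [3]. The first two results assume that the vacuum exists, while the third is unconditional.

Combining locality with analyticity to bound correlations is an idea taken from the cluster theorems of [12]. Our proof of the gap uses a positive commutator in the manner of Mourre [13], along with standard tools of constructive field theory.

## II. FIELD THEORY USING THE OPERATOR FORMULATION

We set the Hubble radius to one and allow $d\le3$ space dimensions. The flat chart has metric $\tau^{-2}(-d\tau^2+d\vec x^2)$. Inflation starts at $\tau=-1$, and after $N$ e-folds $-\tau=s\equiv e^{-N}$.

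### A. The vacuum and its observables

We use the framework of [8,9]. Each region of de Sitter spacetime has an algebra of observables $\mathcal A$, consisting either of bounded operators or of polynomials in smeared fields. The algebras commute at spacelike separation and are covariant under a continuous unitary representation of the de Sitter group. The images of any one of them under the group generate all observables. There is a unique invariant vector $\Omega$. It is cyclic, and its state $\omega$ is thermal in each static patch.

Three consequences are needed.

1. The algebra of any open region generates a dense set of vectors from $\Omega$. This is the Reeh-Schlieder property [8,9].
2. Only multiples of $\Omega$ have comoving momentum $\vec P=0$. This follows from the Howe-Moore theorem [14], by which matrix elements on $\Omega^\perp$ vanish at infinity in the group.
3. Let $W_y$ be the static patch $|\vec x-\vec y|<-\tau$, and let $s^{-iK_y}$ implement the dilation by $s$ about $(0,\vec y)$. The KMS condition gives ([8], and Eq. (6.5) of [9])

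$$
\|e^{-\pi K_y}A\Omega\|=\|A^\dagger\Omega\|,\qquad A\in\mathcal A(W_y).\tag{1}
$$

Let $O$ be a hermitian observable localized in the region $-1<\tau<0$, $|\vec x|<-\tau-c$, for some $c>0$. It may be, for example, a symmetrized product of any number of smeared fields inside one horizon. Write $O(s,\vec x)$ for $O$ dilated by $s$ about the origin and then translated by $\vec x$. Thus $O(s)=O(s,0)$ is the same measurement made $N$ e-folds later. Define

$$
\xi=(O-\omega(O))\Omega,\quad \xi(s)=s^{-iK_0}\xi,\quad \sigma=\|\xi\|,\quad \mathcal V(k)=\|\Pi(k)\xi\|^2,\tag{2}
$$

where $\Pi(k)$ projects onto $|\vec P|\le k$. By scaling, $\mathcal V(\Lambda_{\rm IR}s)$ is the part of the vacuum variance of $O(s)$ carried by total comoving momenta below $\Lambda_{\rm IR}$. Since $\xi\perp\Omega$, we have $\mathcal V(k)\to0$ as $k\to0$.

### B. Initial states

The initial patch is a ball of radius $1+r$ with $r>0$. Its future domain of dependence is
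$$D=\{-1<\tau<0,\ |\vec x|<r-\tau\},$$
and $O(s,\vec x)\in\mathcal A(D)$ for $0<s\le1$, $|\vec x|\le r$.

An initial state is a state $\omega'$ on $\mathcal A(D)$. We measure its distance from the vacuum by the smallest $\chi$ such that

$$
|\omega'(A)-\omega(A)|\le\chi\|A\Omega\|\quad\text{for all }A\in\mathcal A(D).\tag{3}
$$

For classical distributions $\chi^2$ is the usual chi-squared divergence. If $\chi$ is finite, the Riesz theorem gives a vector $\Psi$ of norm $\chi$ with $\omega'(A)-\omega(A)=\langle\Psi,A\Omega\rangle$.

This class contains every state obtained by conditioning the vacuum on a hypothesis about the causally disconnected exterior. If the hypothesis is a projection $E$ with prior probability $p$, the vector $(E/p-1)\Omega$ represents $\omega'-\omega$, so $\chi^2\le(1-p)/p$. More generally, a state $B\Omega$ with $B$ in the exterior has $\chi\le\|B^\dagger B\Omega\|/\|B\Omega\|^2$. Such states are dense. They need not be Gaussian or homogeneous.

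The uncertainty is

$$
\mathcal U(s)=\sup_{0<\chi(\omega')<\infty}\frac{|\omega'(O(s))-\omega(O)|}{\chi(\omega')}.\tag{4}
$$

It obeys $\mathcal U\le\sigma$. Convergence for each separate state does not imply that $\mathcal U$ decays, because the worst state may change with $s$.

### C. The uncertainty at finite time

We split $\xi(s)$ into infrared and ultraviolet parts, using a filter that fits inside the patch.

*Analyticity:* For $|\vec y|\le c$ the observable lies in $W_y$. By (1) and convexity, $\|e^{-\vartheta K_y}\xi\|\le\sigma$ for $0\le\vartheta\le\pi$. Hence $s^{-iK_y}\xi$ is analytic and bounded by $\sigma$ in the lower half $s$-plane, and continuous up to the positive axis. For $s>0$ the group law gives
$$s^{-iK_y}\xi=e^{-i(1-s)\vec P\cdot\vec y}\,\xi(s).$$
After applying $\Pi(k)$ both sides are analytic, so the identity continues to complex $s$. Letting $k\to\infty$ and writing $\eta=|{\rm Im}\,s|$, we find

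$$
\|e^{\eta\vec P\cdot\vec y}\xi(s)\|\le\sigma,\qquad|\vec y|\le c.\tag{5}
$$

Let $\vec e$ be the projection to $\mathbb R^d$ of a uniformly distributed unit vector in $\mathbb R^3$. Averaging the square of (5) over $\vec y=c\vec e$ bounds the expectation of $\sinh(2c\eta|\vec P|)/(2c\eta|\vec P|)$ by $\sigma^2$. Keep one term of its series and use $(4n+1)!\le(4n)^{4n}$. For every integer $n\ge1$,

$$
\big\||\vec P|^{2n}\xi(s)\big\|\le\Big(\frac{2n}{c\eta}\Big)^{2n}\sigma.\tag{6}
$$

*The filter:* Put $\rho=\min(r,c/(4e))$ and $b=\rho/(4n)$. We use the maximally flat polynomial of filter design [15],

$$
h(k)=\sum_{j=n}^{2n}\binom{2n}{j}(1-q)^jq^{2n-j},\qquad q=\Big(\frac{\sin bk}{bk}\Big)^2.\tag{7}
$$

This is a binomial probability, so $0\le h\le1$. From $1-q\le(bk)^2$ and $q\le(bk)^{-2}$,

$$
h\le(2bk)^{2n},\qquad 1-h\le\Big(\frac2{bk}\Big)^{2n}.\tag{8}
$$

Since $\sin(bk)/(bk)$ is the average of $e^{-ib\vec k\cdot\vec e}$, the function $h$ is the Fourier transform of a finite real measure supported in $|\vec x|\le4nb=\rho$.

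*The UV modes:* Let $f(s)=\langle\Psi,h(|\vec P|)\xi(s)\rangle$. For $0<s<1$ this is the integral of $\omega'(O(s,\vec x))-\omega(O)$ against that measure, and is therefore real. This step is where $r>0$ is needed. By Schwarz reflection, $f$ extends to the plane cut along $(-\infty,0]$ and $[1,\infty)$. There (6) and (8) give

$$
|f(s)|\le\chi\sigma\min\Big\{1,\Big(\frac{\rho}{c\eta}\Big)^{2n}\Big\}.\tag{9}
$$

On the circle $|s-\frac12|=\frac12$ we have $|s(1-s)|=\eta$. The maximum principle therefore bounds $|s(1-s)|^{2n}|f|$ by $\chi\sigma(\rho/c)^{2n}$ in the disk. On the line ${\rm Re}\,s=\frac12$, either we are in the disk and $|s(1-s)|\ge\frac14$, or $\eta\ge\frac12$. On the whole line, then,
$$|f|\le\chi\sigma(4\rho/c)^{2n}\le\chi\sigma e^{-2n}.$$

The map $s=\sin^2z$ takes the strip $0<{\rm Re}\,z\le\pi/4$ into the cut plane, and its right edge onto this line. The three-lines theorem gives $|f|\le\chi\sigma e^{-8nz/\pi}$ for real $z$. Since $z\ge\sqrt s$,

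$$
|f(s)|\le\chi\sigma e^{-2n\sqrt s},\qquad0<s\le\tfrac12.\tag{10}
$$

*The IR modes:* By (8), $1-h\le e^{-2n}$ above $\Lambda_{\rm IR}\equiv2e/b=8en/\rho$. Hence
$$\|(1-h)\xi(s)\|\le\sqrt{\mathcal V(\Lambda_{\rm IR}s)}+\sigma e^{-2n}.$$

Adding the two parts gives our first result. For $0<s\le\frac12$, and $\Lambda_{\rm IR}$ any positive integer multiple of $8e/\rho$,

$$
\boxed{\ \mathcal U(s)\le\sqrt{\mathcal V(\Lambda_{\rm IR}s)}+2\sigma\exp\Big(-\frac{\rho\,\Lambda_{\rm IR}\sqrt s}{4e}\Big).\ }\tag{11}
$$

### D. The uncertainty at late times

Taking $n=\lceil s^{-3/4}\rceil$ shows that $\mathcal U(s)\to0$ in every theory of Section II A. If $\mathcal V(k)\le Ck^{2\Delta}$, the choice $n=\lceil\Delta Ns^{-1/2}\rceil$ gives

$$
\mathcal U\le C(1+N)^\Delta e^{-\Delta N/2}.\tag{12}
$$

Here and below $C$ denotes a constant that is independent of the state and may change from line to line.

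The factor of one half can be removed when the leading infrared exponents are discrete. Take $O$ smeared, so that its time derivatives are observables in the same region. Suppose there are numbers $0<\Delta_1<\dots<\Delta_m$ and $\Delta_*>2\Delta_1$ such that

$$
\tilde O=\prod_{j=1}^m(\partial_N+\Delta_j)\,O(e^{-N})\Big|_{N=0}\quad\text{has}\quad\mathcal V_{\tilde O}(k)\le Ck^{2\Delta_*}.\tag{13}
$$

This condition involves only the vacuum two-point function of $O$. It says that outside the horizon the modes behave as a finite sum of powers $s^{\Delta_j}$, up to a remainder of order $s^{\Delta_*}$.

*Upper bound:* Fix $\beta\in(\Delta_1,\Delta_*/2)$, different from each $\Delta_j$, and let $F(N)=\langle\Psi,\xi(e^{-N})\rangle$. Applying (12) to $\tilde O$ gives $|\prod_j(\partial_N+\Delta_j)F|\le C\chi e^{-\beta N}$. The initial derivatives of $F$ are bounded by $\chi\|K_0^j\xi\|$. Variation of constants yields

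$$
\omega'(O(s))-\omega(O)=\sum_{\Delta_j<\beta}c_j\,s^{\Delta_j}+\mathcal O(\chi s^\beta),\qquad|c_j|\le C\chi.\tag{14}
$$

The initial state determines the coefficients, while the exponents are fixed by the vacuum. In particular $\mathcal U\le Cs^{\Delta_1}$.

*Lower bound:* Suppose also that the leading exponent is present, so that $\mathcal V(k)\ge k^{2\Delta_1}/C$ for small $k$. Take a real, even, smooth function $g$ with small support and unit integral, and put $\zeta(N)=\hat g(\vec P)\xi(e^{-N})$.

By (13) and the rapid decay of $\hat g$, the vector $\prod_j(\partial_N+\Delta_j)\zeta$ has norm at most $Ce^{-\Delta_*N}$. It follows as before that $e^{\Delta_1N}\zeta(N)$ converges to a vector $\zeta_1\perp\Omega$. For small fixed $k_0$ we have $\|\zeta(N)\|^2\ge\frac14\mathcal V(k_0s)$. This shows both that $\zeta_1\ne0$ and that $\mathcal V(k)\le Ck^{2\Delta_1}$.

The Reeh-Schlieder property provides a hermitian $B_0$ well inside the exterior, with $\omega(B_0)=0$ and $\langle B_0\Omega,\zeta_1\rangle\ne0$. Its spatial average $B$ against $g$ is still in the exterior. The two states $(1\pm B)\Omega$ have finite $\chi$, and their predictions for $O(s)$ differ by
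$$
\frac{4\langle B_0\Omega,\zeta(N)\rangle}{1+\omega(B^2)}.
$$
This is asymptotic to a nonzero multiple of $s^{\Delta_1}$. We obtain our second result: for any fixed $\Lambda_{\rm IR}$, as $s\to0$,

$$
\boxed{\ \mathcal U(s)\asymp s^{\Delta_1}\asymp\sqrt{\mathcal V(\Lambda_{\rm IR}s)},\ }\tag{15}
$$

where $\asymp$ means that the ratio is bounded above and below by positive constants.

### E. General initial states

Now let $\mathcal A(D)$ be a von Neumann algebra and $\omega'$ any normal state on it, that is, any density matrix. Take $0\le O\le1$, so that we are comparing probabilities. We approximate $\omega'$ by a state of finite $\chi$, using the smoothing method of quantum information theory [16].

For $\kappa>e$, let $\delta$ be the positive part of $\omega'-\kappa\omega$ and $E$ its support projection. Put $\varepsilon=\delta(1)=\omega'(E)-\kappa\omega(E)$. Represent $\omega'$ and $\delta$ by cyclic vectors $\Phi$ and $\Phi_\delta$. Because $\omega'\le\kappa\omega+\delta$, the map
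$$A(\sqrt\kappa\,\Omega\oplus\Phi_\delta)\mapsto A\Phi,$$
extended by zero on the orthogonal complement, is a contraction that intertwines the actions of $\mathcal A(D)$.

The image $\Phi_1$ of $\sqrt\kappa\,\Omega\oplus0$ therefore obeys $\|\Phi-\Phi_1\|\le\sqrt\varepsilon$ and $\|A\Phi_1\|\le\sqrt\kappa\|A\Omega\|$. If it is nonzero, it defines a state with $\chi\le\sqrt\kappa/\|\Phi_1\|$. Since $\|\Phi_1\|\le2$,

$$
|\omega'(O(s))-\omega(O)|\le3\sqrt\varepsilon+2\sqrt\kappa\,\mathcal U(s).\tag{16}
$$

The Reeh-Schlieder property of the exterior makes $\omega$ faithful on $\mathcal A(D)$. As $\kappa\to\infty$, the bound $\omega(E)\le1/\kappa$ then forces $E\to0$ strongly, and so $\varepsilon\to0$. Thus every normal state relaxes to the vacuum.

If the relative entropy $S=S(\omega'\|\omega)$ on the patch is finite, monotonicity under measurement of $E$ gives $S\ge\omega'(E)(\log\kappa-1)\ge\varepsilon(\log\kappa-1)$. Once $\mathcal U<1/e$ we may take $\kappa=1/\mathcal U$, and

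$$
|\omega'(O(s))-\omega(O)|\le3\sqrt{\frac{S}{\log(1/\mathcal U)-1}}+2\sqrt{\mathcal U}.\tag{17}
$$

### F. Mode expansions in two dimensions

To obtain a rate in an interacting model we must bound $\mathcal V$. We do so for $d=1$, with potential $v(\phi)=\lambda\phi^4+\mu\phi^2$, for any $\lambda>0$ and any real $\mu$. Constants may now depend on $\lambda$ and $\mu$.

On the unit circle at the throat of global de Sitter spacetime, the field and its momentum have Fourier modes
$$
\phi_k=\frac{a_k+a^\dagger_{-k}}{\sqrt{2\nu_k}},\qquad\pi_k=-i\sqrt{\frac{\nu_k}2}\,(a_k-a_{-k}^\dagger).
$$
The $\nu_k$ are the frequencies of a reference field of mass $m_0>0$, given explicitly in Section 2 of [11]. They are positive and even in $k$, and satisfy $\nu_k\nu_{k+1}=k(k+1)+m_0^2$ and $\nu_k=|k|+\mathcal O(1/|k|)$.

Let $H_0=\sum\nu_ka_k^\dagger a_k$, let $\mathcal N$ be the number operator, and let $\mathcal D_0$ be the finite linear span of the occupation number basis. For trigonometric polynomials $f$ define

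$$
T(f)=\tfrac12\int f:\!\pi^2+\phi'^2\!:,\qquad J(f)=\int f:\!\pi\phi'\!:,\qquad V_j(f)=\int f:\!\phi^j\!:,\tag{18}
$$

$$
L(f)=T(f)+\lambda V_4(f)+\mu V_2(f),\tag{19}
$$

and abbreviate $V_j=V_j(1)$.

We take the following facts from [10,11]. The Fock space carries a unitary representation of $SO_0(1,2)$ whose boost generators are self-adjoint extensions of $L_i=L(n_i)$, with $n_1=\cos\theta$ and $n_2=\sin\theta$. (This is Eq. (26) of [11], with the reference mass absorbed in $\mu$.) The associated net is local and covariant, and has a cyclic invariant vector $\Omega$ that is thermal in each static patch. The algebras of small intervals on the circle are the free ones. Their rotations act irreducibly, so $\Omega$ is the only invariant vector by Corollary 4.4 of [9]. Section II A therefore applies.

We first collect operator estimates of the kind introduced by Nelson and by Glimm and Jaffe [17,18]. Throughout, $\epsilon>0$ is arbitrary.

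*The quadratic terms:* We use the number estimate [17]. If $A$ is a Wick monomial of degree $j$, then $(\mathcal N+1)^{-\alpha}A(\mathcal N+1)^{\alpha-j/2}$ is bounded by a constant times the $\ell^2$ norm of its kernel, for $0\le\alpha\le j/2$.

In $T(f)$ and $J(f)$, the pair terms $a_ka_l$ have $|k+l|$ bounded. Their coefficients are proportional to
$$\frac{\nu_k\nu_l+kl}{\sqrt{\nu_k\nu_l}}\qquad\text{and}\qquad\frac{l\nu_k+k\nu_l}{\sqrt{\nu_k\nu_l}}$$
respectively. Both are $\mathcal O(1/|k|)$, so the number estimate applies to these terms and their adjoints.

What remains is a finite number of sums $\sum_lt_la^\dagger_{l+j}a_l$ with $|t_l|\le\alpha\min(\nu_l,\nu_{l+j})$ for some $\alpha$. Such a sum maps $\Phi$ to a vector of norm at most $\alpha\|H_0\Phi\|$. To see this, write both operators as sums over particles and compare the squared norms term by term. Thus $T(f)$ and $J(f)$ are bounded relative to $H_0$.

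*The quartic terms:* With $\phi$ diagonal, the Fock vacuum defines a Gaussian expectation $\mathbb E$. Let $Z$ be a Wick polynomial of degree at most four, with values in a Hilbert space. Let $Z_\Lambda$ be the same polynomial with modes $|k|>\Lambda$ omitted, and suppose $\mathbb E\|Z-Z_\Lambda\|^2\le C\Lambda^{-1/2}$.

Nelson's inequality $\|\cdot\|_{L^p}\le(p-1)^2\|\cdot\|_{L^2}$ for such polynomials [18] shows that $\|Z-Z_\Lambda\|>1$ has probability at most $C\exp(-\Lambda^{1/8}/C)$. For each field configuration let $\Lambda_*$ be the first positive integer with $\|Z-Z_{\Lambda_*}\|\le1$, and put $w=1+\log^2\Lambda_*$. Then $\mathbb Ee^{tw^2}$ is finite for every $t$. The logarithmic Sobolev inequality [19] implies $X\le\mathcal N+\frac12\log\mathbb Ee^{2X}$ for multiplication operators $X$. Hence

$$
w^2\le\epsilon H_0+C_\epsilon.\tag{20}
$$

Apply this to $Z=(\phi,\,:\!\phi^2\!:,\,:\!\phi^3\!:,\,:\!\phi^4\!:)$ in the Sobolev norm $\|f\|_{-1/2}^2=\sum|f_k|^2/\nu_k$. The hypothesis holds because
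$$\sum_{\max|k_i|>\Lambda}(\nu_{k_1}\cdots\nu_{k_j}\nu_{k_1+\dots+k_j})^{-1}\le C\Lambda^{-1}\log^j(2\Lambda).$$
At $\Lambda=\Lambda_*$ the Wick constant is at most $Cw^{1/2}$, so undoing the ordering gives $\int\phi_{\Lambda_*}^4\le2V_4+Cw$. Hölder's inequality and the Sobolev inequality $\|f\|_{-1/2}\le C\|f\|_{L^{4/3}}$ then give the pointwise bounds

$$
\begin{gathered}
V_4\ge-Cw,\qquad V_2\ge-Cw^{1/2},\\
|V_j(f)|\le C_f(|V_4|+w)^{j/4},\qquad\|:\!\phi^3\!:\|_{-1/2}\le C(|V_4|+w)^{3/4}.
\end{gathered}\tag{21}
$$

*The energy:* For $\Phi\in\mathcal D_0$,
$$
\langle V_4\Phi,H_0\Phi\rangle=\sum_k\nu_k\langle a_k\Phi,V_4a_k\Phi\rangle+\sum_k\nu_k\langle[a_k,V_4]\Phi,a_k\Phi\rangle.
$$
In the first sum use $V_4\ge-\epsilon H_0-C_\epsilon$. In the second, $\sum_k|[a_k,V_4]|^2\le C\|:\!\phi^3\!:\|^2_{-1/2}$, so its modulus is at most $C\|(|V_4|+w)^{3/4}\Phi\|\,\|H_0\Phi\|$. With (20) this gives

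$$
{\rm Re}\langle V_4\Phi,H_0\Phi\rangle\ge-\epsilon\big(\|H_0\Phi\|^2+\|V_4\Phi\|^2\big)-C_\epsilon\|\Phi\|^2.\tag{22}
$$

Since $V_4$ and $e^{-V_4}$ lie in every $L^p$ with $p<\infty$, the operator $H_0+\lambda V_4$ is bounded below and essentially self-adjoint on $\mathcal D_0$ [18]. By (22), $H_0$ and $V_4$ are separately bounded relative to it.

Call an operator *small* if its relative bound with respect to $H_0+\lambda V_4$ is zero. By (21), $V_2(f)$ and $|\phi_k|^2$ are small. So is
$$T(1)-H_0=\tfrac12\sum_k(k^2-\nu_k^2):\!|\phi_k|^2\!:,$$
since any finite part is small and the kernel of the tail has vanishing $\ell^2$ norm.

Define the energy at the throat by $H=L(1)+\text{const}$, with the constant chosen so that $H\ge1$. It is self-adjoint on a domain $\mathcal D$ with core $\mathcal D_0$, and every operator in (18) is $H$-bounded. Moreover $H^{-1}$ is compact, because $(H_0+1)H^{-1}$ is bounded and $(H_0+1)^{-1}$ is compact.

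*The energy flux:* Put $Q_i=J(n_i')$. The sum $\sum_i\|Q_i\Phi\|^2$ is the mean of the two quantities $\|J(e^{\pm i\theta})\Phi\|^2$. Each term of $J(e^{\pm i\theta})$ is a multiple of $\pi_k\phi_l$ with $|k|\ne|l|$. It is small, since
$$\|\pi_k\phi_l\Phi\|^2\le\big\||\pi_k|^2\Phi\big\|\,\big\||\phi_l|^2\Phi\big\|.$$
Remove the finitely many terms with $|k|,|l|\le k_0$. As $k_0\to\infty$, the remaining pair kernel tends to zero in $\ell^2$, and the remaining number conserving coefficients have $|t_l|/\nu_l\to1$. Therefore

$$
\sum_i\|Q_i\Phi\|^2\le\|H_0\Phi\|^2+\epsilon\|H\Phi\|^2+C_\epsilon\|\Phi\|^2.\tag{23}
$$

*Commutators:* As forms on $\mathcal D_0$, Wick's theorem gives

$$
\begin{aligned}
i[L(n),H]&=J(n'),\\
i[L(n),J(f)]&=T(n'f-nf')+\int(nf)':\!v(\phi)\!:+\,V_2(\tilde f)+\text{const},
\end{aligned}\tag{24}
$$

with $\tilde f$ a trigonometric polynomial. Single contractions reproduce the Poisson brackets. Double contractions converge absolutely, because the pair kernels are $\mathcal O(1/|k|)$. They produce the last two terms of the second line, and they vanish in the first line, where both operators are real in the $\phi$ representation. The identities extend to $\mathcal D$ by continuity.

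Thus $R_i=i[L_i,Q_i]$ and $S_i=i[H,Q_i]$ are $H$-bounded. Since $n_i'^2-n_in_i''=1$ and $\sum_in_in_i'=0$, the quartic terms cancel in the sum, and
$$R_1+R_2=2H_0+\text{small}.$$
For $G_u=(H+u)^{-1}$ with $u\ge0$ we also obtain

$$
[L_i,G_u]=iG_uQ_iG_u,\qquad[Q_i,G_u]=-iG_uS_iG_u.\tag{25}
$$

### G. The spectral gap

We will show that

$$
\|\Psi\|_*^2=\|L_1\Psi\|^2+\|L_2\Psi\|^2+\|H^{-1/2}\Psi\|^2\tag{26}
$$

is bounded below on unit vectors $\Psi\in\mathcal D$. In words, a state of high energy cannot be nearly de Sitter invariant. The first estimate below shows that such a state would have only a small fraction of its energy in $H_0$. The second is a virial estimate, which shows that this is impossible in a quartic well.

*Kinetic energy:* Put $\Phi=H^{-1}\Psi$. Insert $L_i\Phi=H^{-1}L_i\Psi+iH^{-1}Q_i\Phi$ into
$$\langle\Psi,R_i\Phi\rangle=i\langle L_i\Psi,Q_i\Phi\rangle-i\langle Q_i\Psi,L_i\Phi\rangle,$$
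and then use $H^{-1}Q_i\Psi=Q_i\Phi+iH^{-1}S_i\Phi$. The result is
$$
\langle\Psi,R_i\Phi\rangle=\|Q_i\Phi\|^2+\mathcal O(\|\Psi\|\,\|\Psi\|_*).
$$
Sum over $i$ and take real parts. By (22), the left side is at least $2\|H_0\Phi\|^2-\epsilon\|\Psi\|^2-C_\epsilon\|\Phi\|^2$. By (23), the right side contains $\|H_0\Phi\|^2$ with coefficient only one. Since the $Q_i$ are $H_0$-bounded, we conclude

$$
\|(H_0+1)H^{-1}\Psi\|+\sum_i\|Q_iH^{-1}\Psi\|\le\epsilon\|\Psi\|+C_\epsilon\|\Psi\|_*.\tag{27}
$$

*Potential energy:* Split $\phi=\phi_<+\phi_>$, where $\phi_<$ contains the modes $|k|\le M$, and put $Y_i=\int n_i\phi_<\pi$. This hermitian operator is a sum of $\mathcal O(M)$ quadratic monomials with bounded coefficients, in which each mode occurs a bounded number of times. Bounding each term of $Y_i^2$ by occupation numbers gives $\|Y_i\Phi\|\le C\|(\mathcal N+M)\Phi\|$.

The canonical commutation relations give $i[L(n),\phi]=n\pi$ and $i[L(n),\pi]=(n\phi')'-n:\!v'(\phi)\!:$. Hence on $\mathcal D_0$,

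$$
\sum_ii[L_i,Y_i]=\sum_i\int\big((n_i\pi)_<\big)^2-\int\phi_<'^2-\int\phi_<:\!v'(\phi)\!:.\tag{28}
$$

The first term is at most $C(H_0+M^2)$, and the second is negative. For the third, put $p=\frac78\phi^4-\phi_>\phi^3+\phi_>^4$. Then
$$
\int\phi_<:\!\phi^3\!:\;=\tfrac18V_4+\int:\!p\!:-\int:\!\phi_>^4\!:+\,3\,\mathbb E(\phi_<^2)\,V_2 .
$$

Young's inequality gives $p\ge\frac18\phi^4+\frac34\phi_>^4$. So for $Z=\int:\!p\!:$ we have $Z_\Lambda\ge-C\log^2(2\Lambda)$. The kernel of $Z$ is bounded by a constant times that of $V_4$. The argument leading to (20) therefore gives $Z\ge-C(H_0+1)$, uniformly in $M$.

By (20) and (21), the term $3\,\mathbb E(\phi_<^2)V_2$ is at least $-C(H_0+M^2)$. The same holds for the contribution $2\mu\int\phi_<^2$ of the mass term. Finally, the number of high-mode quanta is at most $CH_0/M$, so the number estimate gives
$$\Big|\Big\langle\Phi,\int:\!\phi_>^4\!:\Phi\Big\rangle\Big|\le C\big(M^{-2}\|H_0\Phi\|^2+\|\Phi\|^2\big).$$

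For a unit vector $\Phi\in\mathcal D_0$, (28) now implies
$$
\tfrac\lambda2\langle\Phi,V_4\Phi\rangle\le C\big(\|H_0\Phi\|+M^2+M^{-2}\|H_0\Phi\|^2\big)+2\sum_i\|L_i\Phi\|\,\|Y_i\Phi\|.
$$
Choose $M=\lceil\|(H_0+1)\Phi\|^{1/2}\rceil$, and recall that $H-\lambda V_4$ is $H_0$-bounded. By homogeneity and continuity, every $\Phi\in\mathcal D$ satisfies

$$
\langle\Phi,H\Phi\rangle\le C\big(\|\Phi\|+\|\Phi\|_*\big)\,\|(H_0+1)\Phi\|.\tag{29}
$$

*Summing over energy scales:* To combine (27) and (29) we decompose $\Psi$ by energy. Put $A_u=uG_u$ and $B_u=1-A_u=HG_u$, and define
$$\Psi_{1,u}=A_u^2B_u\Psi,\qquad\Psi_{2,u}=A_uB_u^2\Psi=u^{-1}H\Psi_{1,u}.$$
By (25), $[L_i,A_u]=iA_uQ_iB_uH^{-1}$ and $[Q_i,A_u]=-iA_u(S_iH^{-1})B_u$.

Commute $L_i$ through the three factors in $\Psi_{a,u}$. In each commutator term, move $Q_i$ to the right until it acts on $H^{-1}\Psi$. Using $\|A_u\|\le\min(1,u)$ and $\|B_u\|\le1$, we find
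$$
\|L_i\Psi_{a,u}\|\le\|A_uB_uL_i\Psi\|+3\|A_uB_uQ_iH^{-1}\Psi\|+C\min(1,u)\|G_u\Psi\|.
$$
The spectral theorem gives $\int_0^\infty(A_uB_u)^2\,du/u=\frac16$ and $\int_0^\infty G_u^2\,du=H^{-1}$. Hence, for $a=1,2$,

$$
\int_0^\infty\|\Psi_{a,u}\|_*^2\,\frac{du}u\le C\Big(\|\Psi\|_*^2+\sum_i\|Q_iH^{-1}\Psi\|^2\Big).\tag{30}
$$

Suppose a sequence of unit vectors had $\|\Psi\|_*\to0$. By (27), the right side of (30) would tend to zero. Apply (29) to $\Psi_{1,u}$, divide by $u$, and then apply (27) to $\Psi_{2,u}$:
$$
\langle\Psi_{1,u},\Psi_{2,u}\rangle\le C\big(\|\Psi_{1,u}\|+\|\Psi_{1,u}\|_*\big)\big(\epsilon\|\Psi_{2,u}\|+C_\epsilon\|\Psi_{2,u}\|_*\big).
$$
Integrate with $du/u$. The left side gives $\int_0^\infty x^2(1+x)^{-6}dx=\frac1{30}$. By Cauchy-Schwarz and (30), the right side gives at most $C\epsilon+o(1)$. For small $\epsilon$ this is a contradiction. Therefore $\|\Psi\|\le C\|\Psi\|_*$ on $\mathcal D$.

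This inequality extends to every $\Psi$ in the domains of both boosts. Indeed $A_u\Psi\in\mathcal D$, and as $u\to\infty$ we have $A_u\Psi\to\Psi$ and
$$L_iA_u\Psi=A_uL_i\Psi+iA_u(Q_iH^{-1})B_u\Psi\to L_i\Psi.$$

*The low energy states:* Suppose a sequence of unit vectors orthogonal to $\Omega$ had $L_1\Psi\to0$ and $L_2\Psi\to0$. Any weak limit point is annihilated by both boosts and is orthogonal to $\Omega$, so it vanishes. Since $H^{-1/2}$ is compact, $\|\Psi\|_*\to0$, which we have just excluded. There is therefore a constant $\gamma_0>0$ such that

$$
\|L_1\Psi\|^2+\|L_2\Psi\|^2\ge\gamma_0\|\Psi\|^2,\qquad\Psi\perp\Omega.\tag{31}
$$

### H. The two-dimensional theory at late times

On rotation invariant vectors, $L_1^2+L_2^2$ is the Casimir operator, which equals $\Delta(1-\Delta)$ in the complementary series. So (31) keeps the complementary series in $\Omega^\perp$ a finite distance from the trivial representation.

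For a representation of $SL(2,\mathbb R)$ with this property and no invariant vectors, Ratner's theorem [20] provides $\gamma\in(0,1)$ such that
$$|\langle\xi,e^{-iPx}\xi\rangle|\le C_\xi(1+|x|)^{-\gamma}$$
for every smooth vector $\xi$. The vector in (2) is smooth when $O$ has been averaged over the de Sitter group with a smooth weight, whose support may be arbitrarily small. Writing a Gaussian in $P$ as an average of translations, we find
$$\mathcal V(k)\le e\,\langle\xi,e^{-P^2/k^2}\xi\rangle\le Ck^\gamma.$$

Equation (12) now gives our third result, with any $\beta<\gamma/4$. For every $\lambda>0$ and real $\mu$ there is a $\beta>0$ such that every smeared observable $O$ inside the horizon, and every initial state of finite $\chi$, satisfy

$$
\boxed{\ |\omega'(O(e^{-N}))-\omega(O)|\le C_{O,r}\,\chi(\omega')\,e^{-\beta N}.\ }\tag{32}
$$

## III. DISCUSSION AND CONCLUSIONS

*Massive scalar.* The free field in four dimensions provides a check. Let $\Delta(3-\Delta)=m^2$ with $0<\Delta<\frac14$, and take a nonzero test function $f\ge0$. The one-particle wavefunction of $\phi(f)$ is $k^{\Delta-3/2}(u_0+\mathcal O(k))$ with $u_0\neq0$. The operator $\partial_N+\Delta$ acts on it as $\Delta-\frac32-k\partial_k$ and removes the leading term.

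Thus (13) holds for $\phi(f)$ with $(\Delta_1,\Delta_*)=(\Delta,\Delta+1)$. By convolution it holds for $\phi(f)^2$ with $(2\Delta,2\Delta+1)$. The uncertainty in the two-point function is then exactly of order $s^{2\Delta}$. This is the power found in [2] for one cutoff prescription, and we now see that no state of finite $\chi$ does worse.

*Massless scalar in two dimensions.* Equation (32) covers every $\mu$, so it includes the massless theory in any renormalization convention, and also the double well. It holds at strong coupling. The last step of the proof uses compactness, so we do not obtain a value for $\beta$. For states with finite relative entropy but infinite $\chi$, we have only the bound (17), which falls as $\sqrt{S/N}$.

*Massless scalar in four dimensions.* If the interacting theory has a Hartle-Hawking vacuum, its uncertainty is at most $\sigma$ and tends to zero. The growing logarithms of [2] then indicate a failure of the loop expansion, with no accompanying growth in sensitivity to the initial state. This agrees with the picture in [5,6].

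For the potential $\lambda\phi^4/4!$, the stochastic calculation [5] gives a discrete spectrum. It begins at $0.036\sqrt\lambda$ for odd observables and $0.118\sqrt\lambda$ for even ones. If this spectrum is accepted as the input to (13), then (15) shows that these are the exact worst-case rates. We have not proved that input, nor constructed the four-dimensional theory.

*Size of the initial patch.* The condition $r>0$ cannot be dropped. For $r=0$ the domain $D$ lies inside $W_0$, and the antipodal static patch belongs to the exterior. Choose a hermitian $B$ there with $\omega(B)=0$ and $\langle B\Omega,\xi\rangle\ne0$, and dilate it along with $O$. The states $(1\pm B(s))\Omega$ have bounded $\chi$, and their predictions for $O(s)$ differ by a nonzero amount independent of $s$. So $\mathcal U$ does not decay. A boundary just outside the horizon, as chosen in [2], is therefore both necessary and sufficient for uniform loss of memory.

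*Superhorizon correlators and gravitons.* Our observables fit inside one horizon, as do those computed in [2]. The proof uses this in (1), and a corresponding bound for correlators spanning several horizons remains open. The metric has also been held fixed, so the graviton logarithms discussed in [2] lie outside our assumptions.
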